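# A two-point proof of Type-II blow-up for anisotropic area-preserving curvature flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye and Wang recently studied locally convex immersed curves moving by the anisotropic area-preserving flow $V=\kappa_\sigma^\alpha-\lambda(t)$ with $0<\alpha\le1$. They proved that a finite-time singularity is of Type II if the length stays away from zero. We give a short proof by comparing the total curvature of an arc with its length. The proof needs no gradient estimate, compactness argument or limit curve. It works for every forcing term $\lambda\ge0$ and yields a $\log\log$ lower bound on the blow-up rate. We also give short proofs of the two companion theorems of Ye and Wang, on the blow-up profile and on singularity formation.

## 1. Introduction

### Setting

Fix an integer $m\ge1$ and let $\mathbb S=\mathbb R/2m\pi\mathbb Z$. Let $\sigma\in C^\infty(\mathbb S)$ satisfy $\sigma>0$ and $\varphi:=\sigma+\sigma''>0$. A closed plane curve with curvature $\kappa>0$ and rotation index $m$ can be parametrized by its tangent angle $\theta\in\mathbb S$. Its anisotropic curvature is
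$$k:=\kappa_\sigma=\varphi(\theta)\,\kappa .$$
We write $L$ for the length, $A$ for the signed area, and
$$L_\sigma=\int\sigma\,ds,\qquad |W_\sigma|=\frac12\int_{\mathbb S}\sigma\varphi\,d\theta,\qquad \Phi=\int k\,ds=\int_{\mathbb S}\varphi\,d\theta .$$

Throughout, $X(\cdot,t)$, $0\le t<T$, is a smooth family of such curves with inner normal velocity
$$V=k^\alpha-\lambda(t),\qquad \alpha>0,\quad \lambda(t)\ge0. \tag{1}$$
The *area-preserving flow* is the case $\lambda=L^{-1}\int k^\alpha\,ds$. Since $\varphi$ lies between positive constants, $k$ and $\kappa$ are interchangeable in statements about blow-up and its type.

The main theorem is the following.

**Theorem 1.** *Let $0<\alpha\le1$ and $T<\infty$. Suppose that a solution of (1) satisfies $\limsup_{t\uparrow T}\kappa_{\max}(t)=\infty$ and $\inf_{t<T}L(t)>0$. Then the singularity is of Type II:*
$$\limsup_{t\uparrow T}\,(T-t)\,\kappa_{\max}^{\alpha+1}(t)=\infty .$$

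### Previous results

For the area-preserving flow, Theorem 1 is due to Ye and Wang [YW, Theorem 1.1]. Theirs is the only proof I know for general $\sigma$ and $0<\alpha\le1$. It has four stages:

1. A Bernstein gradient estimate for $k^\alpha$ is proved.
2. Under a Type-I bound, this estimate and an upper bound on $\lambda$ give a limit map at time $T$, with a rate of convergence.
3. A subsequential limit of the rescaled speeds is extracted. It is nontrivial by the standard lower bound on the blow-up rate.
4. The curves are rescaled about a point of the limit map. An integrability argument on a component of the positivity set shows that the limit speed has no zeros.

For $\lambda=0$, singularities of locally convex curves had been analysed by Angenent [An], Lin–Poon–Tsai [LPT] and Poon–Tsai [PT]. For isotropic nonlocal flows, Type-I singularities had been excluded in three settings: with a free boundary [MB], for a class of embedded curves [D], and for highly symmetric immersed curves [AIU]. The shrinkers of Cernomazov [Ce] show that the length hypothesis cannot be dropped.

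### What is new

**A simpler proof of Theorem 1 (Section 2).** One application of the maximum principle, with an explicit barrier, improves any Type-I bound by a power of $T-t$. This contradicts the standard lower bound on the blow-up rate, which is the only estimate shared with the proof in [YW]. The length hypothesis enters only as a boundary condition, and only the sign of $\lambda$ is used.

**A blow-up rate (Section 3).** Reading off the constants gives a stronger conclusion, which is not in [YW].

**Corollary 2.** *Under the hypotheses of Theorem 1,*
$$\limsup_{t\uparrow T}\frac{(T-t)\,k_{\max}^{\alpha+1}(t)}{\log\log\frac1{T-t}}\ \ge\ c_*:=\frac{\alpha\,\varphi_{\min}}{16(\alpha+1)m^2\pi^2}.$$

The class (1) contains curve shortening flow. For that flow, the order $\log\log\frac1{T-t}$ is attained by the symmetric cusp singularities of Angenent and Velázquez [AV]. I do not claim that the constant is sharp, or that the order is sharp for $\alpha<1$.

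**Simpler proofs of the companion theorems (Sections 4 and 5).** We obtain the blow-up profile [YW, Theorem 1.2] without a limit flow, a Harnack inequality, parabolic regularity or the strong maximum principle. We obtain the singularity criteria [YW, Theorem 1.3] without any convergence theory for global solutions. Neither section is needed for Theorem 1.

The method of doubling the variables goes back to Kruzhkov [Kr]. I use it in the modulus-of-continuity form of Andrews–Clutterbuck [AC]; see also [KNV]. Andrews and Bryan [AB] obtained curvature bounds for embedded curves from a different two-point estimate, which compares chord length with arc length. No result of these papers, and no lemma of [YW], is used below.

## 2. Proof of Theorem 1

Put $v=k^\alpha$ and $\rho=1/\kappa=\varphi/k$, so that $ds=\rho\,d\theta$. We regard functions on $\mathbb S$ as periodic functions on $\mathbb R$. Let $N$ be the inner unit normal. The support function $h=-\langle X,N\rangle$ satisfies $h_{\theta\theta}+h=\rho$, and $h_t=-V$ at fixed $\theta$. Hence
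$$\rho_t=-(v_{\theta\theta}+v-\lambda). \tag{2}$$

Let $L_*=\inf_{t<T}L(t)>0$ and $B=\max\{k_{\max}(0),\ \Phi/L_*\}$.

**Proposition 3.** *Let $0<\alpha\le1$. For each $K>0$ there is $\gamma\in(0,\frac12)$, depending only on $K,\alpha,m,\varphi_{\min}$, with the following property. If $t_1<T$ and $(T-t)k^{\alpha+1}\le K$ for $0\le t\le t_1$, then*
$$k_{\max}(t_1)\le\frac{B}{2\gamma}\Big(\frac{T}{T-t_1}\Big)^{\frac{1-\gamma}{\alpha+1}}. \tag{3}$$

*Proof.* **The barrier.** Put $\mu(t)=\big(K/(T-t)\big)^{1/(\alpha+1)}$, so that $k\le\mu$ on $[0,t_1]$. Define
$$b=2m\pi(\alpha+1)K,\qquad c=\frac{2m\pi}{\alpha\varphi_{\min}},\qquad g(y)=\int_0^y\big(1+e^{c(2b-x)}\big)\,dx,\qquad \gamma=\frac1{2g'(0)} .$$
Then $g$ is concave, $g'\ge1$, and $y\le g(y)\le y/(2\gamma)$ for $y\ge0$. Set
$$\omega(\ell,t)=B\,\mu(0)^{\gamma-1}\,\mu(t)^{-\gamma}\,g\big(\mu(t)\,\ell\big).$$
Since $\mu$ is increasing, $\omega(\ell,t)\ge B\ell$.

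We claim that an arc of length $\ell$ has total anisotropic curvature at most $\omega(\ell,t)$. That is,
$$Z(\theta_1,\theta_2,t):=\int_{\theta_1}^{\theta_2}\varphi\,d\theta-\omega(\ell,t)\le0,\qquad\text{where }\ \ell=\int_{\theta_1}^{\theta_2}\rho(\theta,t)\,d\theta, \tag{4}$$
whenever $0\le\theta_2-\theta_1\le2m\pi$ and $0\le t\le t_1$.

**The boundary.** If $\theta_2=\theta_1$, then $Z=0$. If $\theta_2-\theta_1=2m\pi$, then $Z\le\Phi-BL_*\le0$. If $t=0$, then $Z\le(k_{\max}(0)-B)\ell\le0$.

So if (4) fails, then by periodicity $Z$ attains a positive maximum at a point with $0<\theta_2-\theta_1<2m\pi$ and $t>0$. We work at this point.

**The maximum principle.** The first derivatives are
$$Z_{\theta_2}=\rho\,(k-\omega_\ell)\big|_{\theta_2},\qquad Z_{\theta_1}=-\rho\,(k-\omega_\ell)\big|_{\theta_1}.$$
Thus $k$ takes the same value $k=\omega_\ell$ at both ends of the arc. The inequalities $Z_{\theta_2\theta_2}\le0$ and $Z_{\theta_1\theta_1}\le0$ then read
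$$k_\theta(\theta_2)\le\rho(\theta_2)\,\omega_{\ell\ell},\qquad -k_\theta(\theta_1)\le\rho(\theta_1)\,\omega_{\ell\ell}.$$
Integrate (2) over the arc, and use $v_\theta=\alpha k^{\alpha-1}k_\theta$, $\lambda\ge0$ and $v\le\mu^\alpha$. This gives
$$-\ell_t=v_\theta(\theta_2)-v_\theta(\theta_1)+\int_{\theta_1}^{\theta_2}(v-\lambda)\,d\theta
\le\alpha\big(\varphi(\theta_1)+\varphi(\theta_2)\big)k^{\alpha-2}\omega_{\ell\ell}+2m\pi\mu^\alpha .$$
We also have $0\le Z_t=-\omega_t-\omega_\ell\,\ell_t$, where $\omega_t$ is taken at fixed $\ell$. Now $\omega_\ell=k$ and $\omega_{\ell\ell}\le0$, and $k^{\alpha-1}\ge\mu^{\alpha-1}$ because $\alpha\le1$. Therefore
$$\omega_t\le2\alpha\varphi_{\min}\,\mu^{\alpha-1}\omega_{\ell\ell}+2m\pi\mu^\alpha\omega_\ell . \tag{5}$$

Put $y=\mu\ell>0$. Since $\mu'/\mu=\mu^{\alpha+1}/((\alpha+1)K)$, inequality (5) becomes
$$yg'(y)-\gamma g(y)\le b\Big(\frac2c\,g''(y)+g'(y)\Big)=b\big(1-e^{c(2b-y)}\big).$$
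The left side is at least $y/2$. The right side is at most $0$ if $y\le2b$, and it is less than $b<y/2$ if $y>2b$. This contradiction proves (4).

Finally, divide (4) by $\ell$ and let $\theta_2\downarrow\theta_1$. We get $k\le\omega_\ell(0,t)=Bg'(0)\big(\mu(t)/\mu(0)\big)^{1-\gamma}$, which at $t=t_1$ is (3). ∎

*Proof of Theorem 1.* At a spatial maximum of $k$ we have $v_{\theta\theta}\le0$, so (2) gives $k_t\le k^{\alpha+2}/\varphi_{\min}$. Hence the locally Lipschitz function $k_{\max}^{-(\alpha+1)}$ has derivative at least $-(\alpha+1)/\varphi_{\min}$ almost everywhere. Integrating from $t$ to a sequence of times along which $k_{\max}\to\infty$ gives the standard bound
$$(T-t)\,k_{\max}^{\alpha+1}(t)\ge\frac{\varphi_{\min}}{\alpha+1}\qquad(0\le t<T). \tag{6}$$

If the singularity were not of Type II, the hypothesis of Proposition 3 would hold with a single $K$ for all $t_1<T$. Then (3) would give $(T-t)k_{\max}^{\alpha+1}(t)\le C(T-t)^\gamma\to0$, contradicting (6). ∎

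## 3. Proof of Corollary 2

Fix $t\in(0,T)$ and put $\tau=\log\frac T{T-t}$. Apply Proposition 3 with $t_1=t$ and
$$K=K(t):=\max_{0\le t'\le t}\,(T-t')\,k_{\max}^{\alpha+1}(t').$$
By (6), (3) and the inequality $e^{-x}\le1/x$ for $x>0$,
$$\Big(\frac{\varphi_{\min}}{(\alpha+1)T}\Big)^{\frac1{\alpha+1}}\le\frac B{2\gamma}\,e^{-\gamma\tau/(\alpha+1)}\le\frac{(\alpha+1)B}{2\gamma^2\tau}.$$
The constants in the proof of Proposition 3 satisfy $\gamma^{-1}=2(1+e^{2bc})\le4e^{2bc}$ and $4bc=K/c_*$. Hence $\tau\le Ce^{K(t)/c_*}$, with $C$ independent of $t$. Equivalently,
$$K(t)\ge c_*\log\log\frac T{T-t}-C'. \tag{7}$$

Suppose the upper limit in Corollary 2 were less than some $c'<c_*$. Since $\log\log\frac1{T-t}$ increases to infinity, we would have $K(t)\le c'\log\log\frac1{T-t}$ for $t$ near $T$. This contradicts (7). ∎

## 4. The blow-up profile

In this section $\alpha>0$ is arbitrary, $T<\infty$, and $0\le\lambda\le\Lambda$ for some constant $\Lambda$. This covers the setting of [YW, Theorem 1.2]. Indeed, for the area-preserving flow with $\alpha\le1$ and $L\ge L_*>0$, Jensen's inequality gives $\lambda\le(\Phi/L_*)^\alpha$.

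Call $(\theta_0,t_0)$ a *record point* if $k(\theta_0,t_0)=\max_{\mathbb S\times[0,t_0]}k$.

**Theorem 4.** *If the singularity at $T$ is of Type II, there are record points $(\theta_j,t_j)$ with $t_j\uparrow T$, $\theta_j\to\theta_*$ and $(T-t_j)k^{\alpha+1}(\theta_j,t_j)\to\infty$. Along every such sequence, uniformly for $|\xi|\le\pi/2$,*
$$\frac{k(\theta_j+\xi,t_j)}{k(\theta_j,t_j)}\to(\cos\xi)^{1/\alpha},\qquad
\frac{\kappa(\theta_*+\xi,t_j)}{\kappa(\theta_*,t_j)}\to\frac{\varphi(\theta_*)}{\varphi(\theta_*+\xi)}(\cos\xi)^{1/\alpha}.$$

The relation $k^\alpha=\cos\xi$ describes a curve that translates with velocity $N(\theta_*)$ under $V=k^\alpha$.

With $p=1+1/\alpha$, equation (2) reads
$$v_t=a\,(v_{\theta\theta}+v-\lambda),\qquad a=\alpha v^p/\varphi. \tag{8}$$

The first lemma is a Bernstein estimate of the kind used in [An] and [YW, Lemma 2.2]. Adding a multiple of $\sigma$ to $v$ makes its leading constant exactly $1$.

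**Lemma 5.** *There is $C_0>0$ such that, at every time $t<T$,*
$$\sqrt{v^2+v_\theta^2}\le\max_{\mathbb S\times[0,t]}v+C_0 .$$

*Proof.* Let $D=1+\Lambda\|(1/\varphi)'\|_\infty$, $z=v+D\sigma$ and $P=z_{\theta\theta}+z$. By (8),
$$z_t=aP-f,\qquad f=\alpha v^p\Big(D+\frac\lambda\varphi\Big)>0,\qquad \frac{f_\theta}f=p\,\frac{v_\theta}v+\beta,$$
where $|\beta|\le1$ by the choice of $D$. The vectors $(z,z_\theta)$ and $(v,v_\theta)$ differ by a bounded amount. So it suffices to prove the estimate for $\sqrt\Psi$, where $\Psi=z^2+z_\theta^2$.

Consider a maximum point of $\Psi$ on $\mathbb S\times[0,t]$. If it lies at time $0$, or if $z_\theta=0$ there, we are done. Otherwise $\Psi_\theta=2z_\theta P=0$ gives $P=0$, and then $\Psi_{\theta\theta}=2z_\theta P_\theta\le0$. Hence
$$0\le\tfrac12\Psi_t=az_\theta P_\theta-zf-z_\theta f_\theta\le-f\Big(z+\beta z_\theta+p\,\frac{z_\theta v_\theta}v\Big).$$
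Using $z\ge v$, $p\ge1$ and $v_\theta=z_\theta-D\sigma'$, we obtain
$$\tfrac12(v^2+z_\theta^2)\le v^2-v|z_\theta|+pz_\theta^2\le pD\|\sigma'\|_\infty|z_\theta| .$$
So $\sqrt\Psi\le2pD\|\sigma'\|_\infty+D\sigma_{\max}$ at this point. ∎

The second lemma says that large curvature on an angle interval longer than $\pi$ forces the flow to end soon. It combines two classical tools, comparison with a cosine and the width of a convex arc (compare [GH, An]).

**Lemma 6.** *Let $0<\varepsilon<\pi/2$ and $\nu\sin\varepsilon>2\Lambda$. If $v(\cdot,t_0)\ge2\nu$ on a closed interval $I$ of length $\pi+2\varepsilon$, then*
$$(T-t_0)\,\nu^p\le\frac{2\varphi_{\max}}{\sin\varepsilon}.$$

*Proof.* Shift $\theta$ so that $I$ is centred at $0$, and let $u(\theta)=\nu(\cos\theta+\sin\varepsilon)$. Then $u=0$ on $\partial I$, and $u<v(\cdot,t_0)$ on $I$. At a first contact point of $v$ with $u$ we would have $v_t\le0$ and
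$$v_{\theta\theta}+v\ge u''+u=\nu\sin\varepsilon>\lambda,$$
contrary to (8). So $v>u$ on $I\times[t_0,T)$.

Consider the width $w(t)=\int_{-\pi/2}^{\pi/2}\rho\cos\theta\,d\theta$. By (2) and integration by parts,
$$w'=2\lambda-v(\tfrac\pi2,t)-v(-\tfrac\pi2,t)\le2\Lambda-2\nu\sin\varepsilon\le-\nu\sin\varepsilon\qquad(t_0\le t<T).$$
Since $w>0$ and $w(t_0)\le2\varphi_{\max}\nu^{-1/\alpha}$, the claim follows. ∎

*Proof of Theorem 4.* Choose $s_j\uparrow T$ with $(T-s_j)k_{\max}^{\alpha+1}(s_j)\to\infty$. Let $(\theta_j,t_j)$ maximize $k$ on $\mathbb S\times[0,s_j]$. These are record points, and $(T-t_j)k^{\alpha+1}(\theta_j,t_j)\to\infty$. In particular $t_j\to T$, so a subsequence has the required properties.

Now take any such sequence, and put $q_j=v(\theta_j,t_j)$. Then $(T-t_j)q_j^p\to\infty$ and $q_j\to\infty$. By Lemma 5, the functions
$$F_j(\xi)=\arcsin\frac{v(\theta_j+\xi,t_j)}{q_j+C_0}\in\Big(0,\frac\pi2\Big)$$
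are $1$-Lipschitz. Also $F_j(0)\to\pi/2$.

We claim that $F_j(\pm\pi/2)\to0$. Suppose, say, that $F_j(\pi/2)\ge4\varepsilon>0$ for infinitely many $j$. For large such $j$, the Lipschitz bound from the points $0$ and $\pi/2$ gives
$$F_j\ge\varepsilon/2\quad\text{on }\big[-\tfrac\pi2+\varepsilon,\ \tfrac\pi2+3\varepsilon\big].$$
This interval has length $\pi+2\varepsilon$. Lemma 6 with $2\nu=q_j\sin(\varepsilon/2)$ then bounds $(T-t_j)q_j^p$, a contradiction. The same argument applies at $-\pi/2$.

For $|\xi|\le\pi/2$, the Lipschitz bound gives
$$F_j(0)-|\xi|\le F_j(\xi)\le\max_\pm F_j(\pm\tfrac\pi2)+\tfrac\pi2-|\xi| .$$
So $F_j\to\pi/2-|\xi|$ uniformly, and therefore $v(\theta_j+\xi,t_j)/q_j\to\cos\xi$ uniformly. Since $|v_\theta(\cdot,t_j)|\le q_j+C_0$, the same limit holds with $\theta_*$ in place of $\theta_j$. Taking the power $1/\alpha$ and using $k=\varphi\kappa$ gives both assertions. ∎

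## 5. Singularity formation

**Theorem 7.** *Let $\alpha>0$. Suppose that the initial curve satisfies $A(0)\le0$ or $L_\sigma^2(0)<4|W_\sigma|A(0)$. Then the maximal solution of the area-preserving flow has $T<\infty$, and its curvature is unbounded.*

Ye and Wang [YW, Theorem 1.3] prove this for $\alpha\le1$ and $A(0)\ne0$. For isotropic predecessors see [EI, STW, NN]. We show that $L_\sigma$ decreases at a definite rate, a strategy familiar from isotropic flows (compare [Ch, NN]).

*Proof.* The signed area is constant, because $A'=-\int(v-\lambda)\,ds=0$. Let $\bar k=\Phi/L$ be the arc-length mean of $k$. Multiply (2) by $\sigma$ and integrate by parts. Since $\int(v-\lambda)\,ds=\int(k-\bar k)\,ds=0$, we get
$$-L_\sigma'=\int k(v-\lambda)\,ds=\int(k-\bar k)(k^\alpha-\bar k^\alpha)\,ds\ge0. \tag{9}$$
In particular $L\le L_1:=L_\sigma(0)/\sigma_{\min}$.

We first bound $E(t)=\int|k-\bar k|\,ds$ from below. At a fixed time, place the origin on the curve, so that $|h|\le L$. We have $\int h\,ds=2A$ and $\int hk\,ds=\int h\varphi\,d\theta=\int\sigma\rho\,d\theta=L_\sigma$. Hence
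$$L_\sigma-2\bar kA=\int h\,(k-\bar k)\,ds,\qquad 2|W_\sigma|-\bar kL_\sigma=\int\sigma\,(k-\bar k)\,ds .$$
If $A\le0$, the first identity gives $E\ge L_\sigma/L\ge\sigma_{\min}$. In the other case $A>0$, and the two identities give
$$0<4|W_\sigma|A-L_\sigma^2(0)\le4|W_\sigma|A-L_\sigma^2=\int(2A\sigma-L_\sigma h)(k-\bar k)\,ds\le\big(2A\sigma_{\max}+L_\sigma(0)L_1\big)E .$$
In both cases $E\ge4\eta\Phi$ for a constant $\eta>0$ independent of $t$.

It follows that $\int(k-\bar k)_+\,ds=E/2\ge2\eta\Phi$. The set $\{k\le(1+\eta)\bar k\}$ contributes at most $\eta\bar kL=\eta\Phi$ to this integral, so its complement contributes at least $\eta\Phi$. The last integrand in (9) is nonnegative, and restricting it to that complement gives
$$-L_\sigma'\ge\eta\Phi\,\big((1+\eta)^\alpha-1\big)\,(\Phi/L_1)^\alpha=:\delta>0 .$$
Thus $T\le L_\sigma(0)/\delta<\infty$.

It remains to invoke the standard continuation criterion, as [YW] also does: a solution extends past a finite time if $k$ stays between two positive constants (see [CZ] for the local theory). Suppose that $k$ were bounded above. Then $\lambda$ would be bounded too. At a spatial minimum of $k$, (2) gives $(1/k)_t\le\lambda/\varphi_{\min}$, so $k$ would also be bounded away from zero on $[0,T)$. The solution would then extend, contradicting the maximality of $T$. ∎

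Finally, $2|A|=\left|\int h\,ds\right|\le L^2$, so the length stays away from zero whenever $A(0)\ne0$. For $\alpha\le1$ and $A(0)\ne0$, the singularities in Theorem 7 are therefore of Type II, obey the rate in Corollary 2, and have the profile in Theorem 4.
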